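\documentclass[a4paper,12pt,twoside,leqno,final]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{tha}{Theorem A}
\newtheorem*{thb}{Theorem B}
\theoremstyle{definition}
\newtheorem{exmp}{Example}[section]
\newtheorem*{rem}{Remark}

\newcommand{\D}{{\mathbb D}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\La}{\Lambda}
\newcommand{\ov}{\overline}
\newcommand{\wt}{\widetilde}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\ze}{\zeta}
\DeclareMathOperator{\ball}{ball}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\pole}{pole}
\DeclareMathOperator{\rank}{rank}

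\numberwithin{equation}{section}

\title[Lacunary polynomials and poles]
{Lacunary polynomials in $L^1$: extreme and\\
exposed points by counting poles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Lacunary polynomial, rational function, extreme point, exposed point}
\subjclass[2020]{30C10, 42A05, 46A55}

\begin{document}

\begin{abstract}
Dyakonov determined the extreme and exposed points of the $L^1$ unit ball in the space of polynomials with a prescribed finite spectrum. We derive both of his criteria from one elementary lemma on the poles of a rational function that is real on the unit circle.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $\cP_N$ the space of complex polynomials of degree at most $N$. We fix integers $0<k_1<\dots<k_M<N$, allowing $M=0$, and put
$$\La:=\{0,\dots,N\}\setminus\{k_1,\dots,k_M\},\qquad
\cP(\La):=\operatorname{span}\{z^k:\,k\in\La\}.$$
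The elements of $\cP(\La)$ are called {\it lacunary polynomials}. They will be regarded as functions on the boundary $\T$ of the open unit disk $\D$. With $\sigma$ the normalized arc length on $\T$, the norm, Fourier coefficients and spectrum of $f\in L^1=L^1(\T,\sigma)$ are
$$\|f\|_1:=\int_\T|f|\,d\sigma,\qquad
\widehat f(k):=\int_\T z^{-k}f\,d\sigma,\qquad
\spec f:=\{k:\,\widehat f(k)\ne0\}.$$

Two notions from convexity are involved. Let $\ball(X)$ be the closed unit ball of a complex Banach space $X$, and let $p$ be a point in it. We call $p$ {\it extreme} if the only $g\in X$ with $p\pm g\in\ball(X)$ is $g=0$. We call $p$ {\it exposed} if some functional of norm $1$ takes the value $1$ at $p$ and at no other point of the ball. Exposed points are always extreme.

For spaces of analytic functions in $L^1$, the subject begins with de Leeuw and Rudin \cite{dLR}, who identified the extreme points of $\ball(H^1)$ as the outer functions of norm $1$. Dyakonov extended this to kernels of Toeplitz operators \cite{DPAMS}, and examined the case of $\cP_N$ in \cite{DMRL}. His results on $\cP_N$ involve the {\it reflection} of a polynomial $f\in\cP_n$, which is the polynomial $f^*\in\cP_n$ determined by
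\begin{equation}\label{eqn:star}
f^*=z^n\ov f\quad\text{on }\T.
\end{equation}
It depends on $n$. For the polynomial named $p$, we always take $n=N$.

\begin{tha} The extreme points of $\ball(\cP_N)$ are those unit-norm $p\in\cP_N$ for which $p$ and $p^*$ never vanish together in $\D$.
\end{tha}

\begin{thb} The exposed points of $\ball(\cP_N)$ are those extreme points that have no multiple zero on $\T$.
\end{thb}

In \cite{DLac}, Dyakonov solved both problems for every $\La$. His criteria are Theorems \ref{thm:extreme} and \ref{thm:exposed} below, and the purpose of this note is to give them a short common proof.

The main task is to describe the bounded real functions $h$, and the nonnegative functions $h$, for which $hp\in\cP_N$. In \cite{DLac} this is done by a chain of divisibility arguments starting from the greatest common divisor of $p$ and $p^*$, with separate degree estimates for the converse inclusions. The nonnegative case takes a second argument, in which a square-free factor is split off, a quotient is placed in the Hardy space $H^{1/2}$, and the Blaschke factorization is used to show that this quotient is a polynomial. The corresponding steps in the later work \cite{DNear} on punctured Hardy spaces use model subspaces and, again, $H^{1/2}$.

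We replace all of this by a local test (Lemma \ref{lem:poles}). For a rational function $h$ that is real on $\T$, the inclusion $hp\in\cP_N$ is {\it equivalent} to a bound on the order of the pole of $h$ at each point of $\ov\D$. Thus $p$ can be exchanged for any polynomial that imposes the same bounds, in particular for one that is its own reflection. For such a polynomial the multipliers are evident. The two theorems then differ only in what happens on $\T$, where a bounded $h$ has no poles and a nonnegative $h$ has poles of even order.

Several ingredients are borrowed. The reduction to multipliers (Lemma \ref{lem:geometry}) is standard and goes back to \cite{dLR}; see also \cite[Lemma 1]{DMRL} and \cite[Section 2]{DNear}. The identity $q/p=q^*/p^*$ for real quotients, the use of spectral symmetry, and the description of the multipliers by trigonometric polynomials and matrices are all in \cite{DLac}. It is also a familiar device to rule out poles of a real multiplier by symmetry, or by a change of sign at a simple pole; see, for instance, Hagen, Ulanovskii, Zelent and Zlotnikov \cite[Section 3]{HUZZ}. Our contribution is to keep the poles and count them, so that one lemma gives both inclusions in both theorems. No result from the papers just cited is assumed.

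Sections 2 and 3 contain the two criteria, each with an example. Three short lemmas are proved in Section 4, and the criteria are deduced from them in Sections 5 and 6. Since the method depends on counting poles in one variable, it leaves open the question from \cite{DLac} of what happens on tori of higher dimension.

\section{Extreme points: criterion and an example}

From now on, $p$ is a fixed element of $\cP(\La)$ with $\|p\|_1=1$, and $\mult(a,f)\ge0$ denotes the order to which a polynomial $f$ vanishes at $a$. Let $a_j$ run through the distinct points of $\D$ at which both $p$ and $p^*$ vanish, and put
$$m_j:=\min\{\mult(a_j,p),\mult(a_j,p^*)\},\qquad m:=\sum_jm_j,$$
$$G(z):=\prod_j(z-a_j)^{m_j}(1-\ov a_jz)^{m_j},\qquad R:=p/G.$$
Thus $G\in\cP_{2m}$ and
\begin{equation}\label{eqn:multG}
\mult(a,G)=\min\{\mult(a,p),\mult(a,p^*)\},\qquad a\in\D.
\end{equation}
Because $(z-a)(1-\ov az)=z|z-a|^2$ for $z\in\T$, we also have
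\begin{equation}\label{eqn:w}
w:=z^{-m}G>0\quad\text{on }\T.
\end{equation}
In particular, $R$ is bounded on $\T$. (It is in fact a polynomial, but we shall not need this.)

Both criteria use the following construction. Given $F\in L^1$ and an integer $d\ge0$, define real numbers $A^\pm_{j,l}$ and $B^\pm_{j,l}$ by
\begin{equation}\label{eqn:entries}
A^\pm_{j,l}+iB^\pm_{j,l}:=\widehat F(k_j+l-d)\pm\widehat F(k_j-l-d),\qquad 1\le j\le M.
\end{equation}
Here $0\le l\le d$ for the upper sign, and $1\le l\le d$ for the lower one. These numbers fill four matrices $\mathcal A^\pm$, $\mathcal B^\pm$, with row index $j$ and column index $l$, which we assemble into the $2M\times(2d+1)$ matrix
$$\fM_d(F):=
\begin{pmatrix}
\mathcal A^+ & \mathcal B^-\\
\mathcal B^+ & -\mathcal A^-
\end{pmatrix}.$$
When $M=0$, this is understood as the zero map on $\R^{2d+1}$. Finally, set $\fM:=\fM_m(R)$.

\begin{thm}[{\cite[Theorem 2.1]{DLac}}]\label{thm:extreme}
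The unit-norm polynomial $p$ is extreme in $\ball(\cP(\La))$ precisely when $\rank\fM=2m$.
\end{thm}

Since $\fM$ has $2M$ rows, an extreme point must satisfy $m\le M$. For $M=0$ we recover Theorem A.

\begin{exmp} Take $N=4$, $\La=\{0,1,3,4\}$ and $p=\ga(z+cz^3)$, where $c\in\R$ and $\ga>0$ normalizes $p$. Then $p^*=\ga(cz+z^3)$, so that $m=1$, $G=z$, $R=\ga(1+cz^2)$ and
$$\fM=\ga\begin{pmatrix}0&1+c&0\\0&0&1-c\end{pmatrix}.$$
Hence $p$ is extreme in $\ball(\cP(\La))$ exactly when $c\ne\pm1$, although it is never extreme in $\ball(\cP_4)$.
\end{exmp}

\section{Exposed points: criterion and an example}

Here the zeros on the circle also matter. Let $\ze_j$ run through the distinct points of $\T$ at which $p$ vanishes, and put
$$\la_j:=\mult(\ze_j,p),\qquad\mu_j:=\lfloor\la_j/2\rfloor,\qquad
\wt m:=m+\sum_j\mu_j,$$
$$\wt G(z):=G(z)\prod_j(z-\ze_j)^{\mu_j}(1-\ov\ze_jz)^{\mu_j},\qquad
\wt R:=p/\wt G.$$
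The polynomial $\wt G\in\cP_{2\wt m}$ has the same zeros in $\D$ as $G$, and it vanishes to order $2\mu_j\le\la_j$ at $\ze_j$. So $\wt R$ is bounded on $\T$. As before,
\begin{equation}\label{eqn:wtil}
\wt w:=z^{-\wt m}\wt G\ge0\quad\text{on }\T.
\end{equation}
We set $\wt\fM:=\fM_{\wt m}(\wt R)$ and $\wt{\mathcal N}:=\ker\wt\fM\subset\R^{2\wt m+1}$.

To a vector $x=(\al_0,\dots,\al_d,\be_1,\dots,\be_d)\in\R^{2d+1}$ we attach the function
\begin{equation}\label{eqn:tau}
\tau_x(z):=\sum_{l=0}^d\al_l\,(z^l+z^{-l})+\sum_{l=1}^di\be_l\,(z^l-z^{-l}),
\end{equation}
so that
$$\tfrac12\tau_x(e^{it})=\al_0+\sum_{l=1}^d(\al_l\cos lt-\be_l\sin lt).$$
The map $x\mapsto\tau_x$ is a linear bijection from $\R^{2d+1}$ onto the real trigonometric polynomials with spectrum in $[-d,d]$. In the terminology of \cite{DLac}, $x$ is a {\it plus-vector} if $\tau_x\ge0$ on $\T$. The {\it plus-dimension} $\dim_+V$ of a subspace $V\subset\R^{2d+1}$ is the dimension of the span of the plus-vectors lying in $V$.

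\begin{thm}[{\cite[Theorem 3.1]{DLac}}]\label{thm:exposed}
The unit-norm polynomial $p$ is exposed in $\ball(\cP(\La))$ precisely when $\dim_+\wt{\mathcal N}=1$.
\end{thm}

For $M=0$ the condition reads $\wt m=0$, and this is Theorem B. The following consequences are also from \cite{DLac}.

\begin{cor}\label{cor:rank} Each of the conditions below implies that $p$ is exposed in $\ball(\cP(\La))$.
\par{\rm (a)} $\rank\wt\fM=2\wt m$.
\par{\rm (b)} $p$ is extreme in $\ball(\cP(\La))$, and its zeros on $\T$ are simple.
\end{cor}

\begin{exmp} With $\La=\{0,1,3,4\}$ as above, let $p=\ga(1-z)(1-z^3)$, where $\ga>0$ normalizes $p$. Then $\wt m=1$, $\wt G=-(1-z)^2$, $\wt R=-\ga(1+z+z^2)$ and
$$\wt\fM=-2\ga\begin{pmatrix}1&1&0\\0&0&0\end{pmatrix}.$$
The kernel consists of the vectors $(\al,-\al,\be)$. The function $\al(1-\cos t)-\be\sin t$ is nonnegative exactly when $\be=0$ and $\al\ge0$. Thus $\dim_+\wt{\mathcal N}=1$, and $p$ is exposed even though both conditions of Corollary \ref{cor:rank} fail.
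\end{exmp}

\section{Preliminaries}

A rational function will be called {\it real}, {\it nonnegative} or {\it bounded} if it has that property on $\T$, away from its poles. Every element of $\cP(\La)$ can be written as $hp$ with $h$ rational. We are interested in the real vector space
$$\cH:=\{h:\ h\text{ is a real rational function and }hp\in\cP(\La)\},$$
which contains the real constants. The first lemma is the standard one, and we include its proof.

\begin{lem}\label{lem:geometry}
{\rm (a)} $p$ is extreme in $\ball(\cP(\La))$ if and only if every bounded $h\in\cH$ is constant.
\par{\rm (b)} $p$ is exposed in $\ball(\cP(\La))$ if and only if every nonnegative $h\in\cH$ is constant.
\end{lem}

\begin{proof} Define a functional on $\cP(\La)$ by $\phi(hp):=\int_\T h|p|\,d\sigma$. Since $\|hp\|_1=\int_\T|h||p|\,d\sigma$, we have $\|\phi\|=\phi(p)=1$, and for $hp\in\ball(\cP(\La))$,
\begin{equation}\label{eqn:contact}
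\phi(hp)=1\quad\iff\quad h\ge0\ \text{ and }\ \|hp\|_1=1.
\end{equation}

(a) Let $h\in\cH$ be bounded and nonconstant. After subtracting a constant and rescaling, we may assume that $\phi(hp)=0$ and $|h|\le1$. Then $\|p\pm hp\|_1=\phi(p\pm hp)=1$, so $p$ is not extreme. Conversely, suppose that $p\pm hp$ lie in the ball and $h\not\equiv0$. From $|1\pm\phi(hp)|\le1$ we get $\phi(hp)=0$, so $h$ is nonconstant. Also, \eqref{eqn:contact} gives $1\pm h\ge0$, so $h$ is real and bounded.

(b) By the Hahn--Banach theorem, any norm-one functional with value $1$ at $p$ has the form $q\mapsto\int_\T qu\,d\sigma$ with $|u|\le1$. The equality $\int_\T pu\,d\sigma=\int_\T|p|\,d\sigma$ forces $u=|p|/p$ almost everywhere, so the functional is $\phi$. Hence $p$ is exposed if and only if $h=1$ is the only function satisfying \eqref{eqn:contact}. Up to normalization, this is the assertion.
\end{proof}

The next lemma is the main step. We write $\pole(a,h)$ for the order of the pole of $h$ at $a$, taken to be $0$ if there is no pole.

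\begin{lem}\label{lem:poles} Let $f\in\cP_n$ be nonzero, with reflection $f^*\in\cP_n$, and let $h$ be a real rational function. Then $hf\in\cP_n$ if and only if
\begin{equation}\label{eqn:test}
\pole(a,h)\le\min\{\mult(a,f),\mult(a,f^*)\}\quad\text{for all }a\in\ov\D.
\end{equation}
\end{lem}

\begin{proof} Condition \eqref{eqn:test} says that neither $hf$ nor $hf^*$ has a pole in $\ov\D$. Since $h$ is real,
\begin{equation}\label{eqn:reflect}
hf^*=z^n\,\ov{hf}\quad\text{on }\T.
\end{equation}
If $hf\in\cP_n$, then \eqref{eqn:reflect} makes $hf^*$ a polynomial as well, and \eqref{eqn:test} holds. Conversely, under \eqref{eqn:test} the Taylor series of $hf$ and $hf^*$ converge uniformly on $\T$, so both spectra lie in $[0,\infty)$. By \eqref{eqn:reflect}, $\spec(hf)=n-\spec(hf^*)$. Therefore $\spec(hf)\subset[0,n]$.
\end{proof}

Finally, we record what the matrices compute.

\begin{lem}\label{lem:matrix} For $F\in L^1$ and $x\in\R^{2d+1}$, we have $\fM_d(F)x=0$ if and only if the Fourier coefficients of $z^dF\tau_x$ vanish at $k_1,\dots,k_M$.
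\end{lem}

\begin{proof} By \eqref{eqn:entries}, the $k_j$th coefficients of $z^dF\cdot(z^l+z^{-l})$ and $z^dF\cdot i(z^l-z^{-l})$ are $A^+_{j,l}+iB^+_{j,l}$ and $B^-_{j,l}-iA^-_{j,l}$, respectively. In view of \eqref{eqn:tau}, the vector $\fM_d(F)x$ lists the real parts and then the imaginary parts of the $M$ coefficients in question.
\end{proof}

\section{Proof of Theorem \ref{thm:extreme}}

Let $h$ be a bounded real rational function. We compare condition \eqref{eqn:test} for $(f,n)=(p,N)$ and for $(f,n)=(G,2m)$. In the second case $f^*=f$, by \eqref{eqn:w}. At points of $\D$ the two conditions coincide, by \eqref{eqn:multG}. At points of $\T$ both hold, since $h$ has no poles there. Lemma \ref{lem:poles} therefore gives the first of the equivalences
$$hp\in\cP_N\iff hG\in\cP_{2m}\iff hw=\tau_x\ \text{ for some }x\in\R^{2m+1},$$
and the second holds because $hw=z^{-m}hG$ is real.

For every $x\in\R^{2m+1}$, the function $h=\tau_x/w$ is real and bounded, and $hp=z^mR\tau_x$. Lemma \ref{lem:matrix} now shows that $x\mapsto\tau_x/w$ is a linear bijection from $\ker\fM$ onto the space of bounded elements of $\cH$. By Lemma \ref{lem:geometry}(a), $p$ is extreme if and only if this space is one-dimensional. As $\fM$ has $2m+1$ columns, this means that $\rank\fM=2m$. \qed

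\section{Proofs of Theorem \ref{thm:exposed} and Corollary \ref{cor:rank}}

\noindent{\it Proof of Theorem \ref{thm:exposed}.} Let $h$ be a nonnegative rational function. Its poles on $\T$ have even order. Indeed, at a pole $e^{it_0}$ of order $r$ we have $h(e^{it})\sim c(t-t_0)^{-r}$ with $c\ne0$, and for odd $r$ this would make $h$ change sign.

We compare \eqref{eqn:test} for $(f,n)=(p,N)$ and for $(f,n)=(\wt G,2\wt m)$. In the second case $f^*=f$, by \eqref{eqn:wtil}. At points of $\D$ the two conditions coincide, again by \eqref{eqn:multG}. On $\T$ we have $|p^*|=|p|$, so both conditions forbid poles other than the $\ze_j$. At $\ze_j$ they read
$$\pole(\ze_j,h)\le\la_j\qquad\text{and}\qquad
\pole(\ze_j,h)\le2\lfloor\la_j/2\rfloor,$$
and these are equivalent because the left-hand side is even. By Lemma \ref{lem:poles} and \eqref{eqn:wtil},
$$hp\in\cP_N\iff h\wt G\in\cP_{2\wt m}\iff
h\wt w=\tau_x\ \text{ for some plus-vector }x\in\R^{2\wt m+1}.$$

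For every such plus-vector, $h=\tau_x/\wt w$ is nonnegative and $hp=z^{\wt m}\wt R\tau_x$. By Lemma \ref{lem:matrix}, the injective linear map $x\mapsto\tau_x/\wt w$ therefore takes the plus-vectors in $\wt{\mathcal N}$ onto the nonnegative elements of $\cH$. These functions include $1$, and they span a space of dimension $\dim_+\wt{\mathcal N}$. By Lemma \ref{lem:geometry}(b), $p$ is exposed if and only if that dimension is $1$. \qed

\medskip\noindent{\it Proof of Corollary \ref{cor:rank}.} We have just seen that $\dim_+\wt{\mathcal N}\ge1$. Under (a), $\dim\wt{\mathcal N}=1$, so $\dim_+\wt{\mathcal N}=1$. Under (b), $\wt m=m$ and $\wt\fM=\fM$, so (a) holds by Theorem \ref{thm:extreme}. \qed

\begin{rem} The same proofs measure how far $p$ is from being extreme or exposed. The directions of the segments in the ball centered at $p$ are the products $hp$ with $h\in\cH$ bounded and $\phi(hp)=0$. Hence the smallest face containing $p$ has real dimension $2m-\rank\fM$. Likewise, by \eqref{eqn:contact}, the face on which $\phi=1$ has real dimension $\dim_+\wt{\mathcal N}-1$.
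\end{rem}

\end{document}
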